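\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[Anisotropic Riesz energies and second moments]
{Minimisers for anisotropic Riesz energies:\\ a short proof via second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frank, Mateu, Mora, Rondi, Scardia and Verdera that identifies the minimiser of a quadratically confined anisotropic Riesz energy as a Barenblatt profile on an ellipsoid. We show that the energy decreases when a measure is replaced by the Barenblatt profile with the same second moments. This leaves a convex minimisation problem for a matrix. The comparison rests on a one-dimensional inequality, which we prove for all admissible exponents at once by testing against Gaussians. The proof uses neither Bessel and hypergeometric functions nor prior knowledge of the isotropic case.
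\end{abstract}

\maketitle

\section{Introduction}

A large system of particles that repel each other anisotropically, and are held together by a harmonic trap, is described by the energy
\begin{equation}\label{energy}
I(\mu):=\int_{\R^d}(W\ast\mu)(x)\,d\mu(x)+\int_{\R^d}|x|^2\,d\mu(x).
\end{equation}
Here $d\geq2$, the measure $\mu$ ranges over the set $\mathcal P(\R^d)$ of probability measures, and
\begin{equation}\label{kernel}
W(x):=\frac1{|x|^s}\Psi\Big(\frac{x}{|x|}\Big)\quad\text{for }x\neq0,\qquad W(0):=+\infty,
\end{equation}
with $s\in(0,d)$ and an even profile $\Psi$. Interest in anisotropic kernels comes in part from the theory of dislocations, see \cite{MRS}.

Let $B$ be the open unit ball. For $s>d-4$ the \emph{Barenblatt measure} is
\begin{equation}\label{beta}
\beta(x):=c_{s,d}\,(1-|x|^2)^{\frac{s+2-d}2}\chi_B(x),
\end{equation}
where $c_{s,d}$ normalises the mass to one. (We use the same symbol for a measure and for its density.) If $\Psi$ is constant, $I$ is minimised by a dilation of $\beta$, see \cite{CV,CS1,FM}. Frank, Mateu, Mora, Rondi, Scardia and Verdera \cite[Theorem~1.1]{FMMRSV} showed that for anisotropic kernels it is enough to replace the dilation by a linear map. The purpose of this paper is to give a simpler proof of their result.

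\begin{theorem}\label{main}
Let $s\in[d-3,d)\cap(0,5]$. Suppose that the kernel $W$ in \eqref{kernel} is even, and that $W$ and its Fourier transform $\widehat W$ are continuous and strictly positive on $\Sph$. Then $I$ has exactly one minimiser $\mu_0$ in $\mathcal P(\R^d)$. Moreover, there are $R\in SO(d)$ and $D(a)=\operatorname{diag}(a_1,\dots,a_d)$, with all $a_j>0$, such that $\mu_0$ is the push-forward of $\beta$ by $x\mapsto RD(a)x$. That is,
\begin{equation}\label{mu0}
\mu_0(x)=\frac{c_{s,d}}{a_1\cdots a_d}\Big(1-|D(a)^{-1}R^Tx|^2\Big)^{\frac{s+2-d}2}\chi_E(x),
\qquad E=RD(a)\overline B.
\end{equation}
\end{theorem}

In \cite{FMMRSV} the normalising constant $c_{s,d}$ is written as $c_dr_d^d$, where $r_d$ is the radius of the support of the isotropic minimiser.

Carrillo and Shu obtained the planar case in \cite{CS2}, and three-dimensional results under symmetry assumptions in \cite{CS3}. The case $d=3$, $s=1$ was settled without such assumptions by Mateu, Mora, Rondi, Scardia and Verdera \cite{MMRSV}. We refer to \cite{Mora} for a survey, and to \cite{CGPS} for a recent application of Theorem~\ref{main} to the associated gradient flow.

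The proof in \cite{FMMRSV} first shows that a minimiser exists, is unique, and is characterised by two Euler--Lagrange conditions. The potential of a measure of the form \eqref{mu0} is then computed from a tabulated integral relating Bessel and hypergeometric functions, with an analytic continuation for $3\le s<5$ and a limit for $s=5$. The first condition is solved by a continuity method that starts from the isotropic case. The second is checked separately in several ranges of $s$, by means of sign, monotonicity and convexity properties of hypergeometric functions.

Our strategy is to compare energies directly. For a positive semi-definite matrix $M$, let $\mu_M$ be the push-forward of $\beta$ by $M^{1/2}$. We prove that every $\mu$ with finite energy satisfies
\begin{equation}\label{comparison}
I(\mu)\geq I(\mu_M)\qquad\text{for}\quad M=(s+4)\int_{\R^d}x\otimes x\,d\mu(x),
\end{equation}
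with equality only if $\mu=\mu_M$. This choice of $M$ gives $\mu$ and $\mu_M$ the same second moments. Existence, uniqueness and the shape of the minimiser then follow together, because $M\mapsto I(\mu_M)$ is an explicit strictly convex function. To obtain \eqref{comparison} we write the interaction energy as an average over the projections of $\mu$ on lines, and compare the two measures line by line. The only substantial computation is Lemma~\ref{lem:potential}, which uses a Gaussian integral and the binomial series. The condition $s\le5$ enters there as the sign of an exponent.

Several ingredients come from earlier work. The idea of projecting on lines is due to Carrillo and Shu \cite{CS2}. For $d=3$ and $s=1$, the function of $M$ that we minimise was introduced in \cite{MMRSV} as a tool for solving the first Euler--Lagrange condition. The divergent integral that excludes flat ellipsoids is the one used in \cite{FMMRSV}. The statement of Lemma~\ref{lem:potential} can also be extracted from the hypergeometric formulas of \cite{FMMRSV}, but our proof is independent of them. Finally, for $s=1,3,5$ the one-dimensional inequality of Proposition~\ref{prop:line} is classical in statistics, see Hodges and Lehmann \cite{HL} and Terrell \cite{T}. Our contribution is the comparison \eqref{comparison}, together with the elementary proof of Lemma~\ref{lem:potential}.

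The proof of Theorem~\ref{main} occupies Sections~\ref{sec:prelim} and~\ref{sec:proof}. In Section~\ref{sec:loss} we add two by-products. The argument covers the degenerate case $\widehat W\geq0$. It also shows that the assumption $s\geq d-3$ cannot be dropped, a point left open in \cite{FMMRSV}.

\section{Preliminaries}\label{sec:prelim}

Throughout Sections~\ref{sec:prelim} and~\ref{sec:proof} we assume that $s\in(d-4,d)\cap(0,5]$, and that $W$ is as in Theorem~\ref{main}. The condition $s\geq d-3$ is needed only in Section~\ref{sec:full}.

We use the convention $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}\,dx$, and write $d\omega$ for the surface measure on $\Sph$. On $\R^n$, with $n=d$ or $n=1$, we set
$$
g_\lambda(x):=(\lambda/\pi)^{n/2}e^{-\lambda|x|^2},\qquad\text{so that}\qquad
\widehat{g_\lambda}(\xi)=e^{-|\xi|^2/(4\lambda)},\qquad\lambda>0.
$$

\subsection{The Fourier representation of the energy}

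The distribution $\widehat W$ is homogeneous of degree $s-d>-d$. It therefore has no part concentrated at the origin, and coincides with the locally integrable function $|\xi|^{s-d}\,\widehat W(\xi/|\xi|)$.

For $\mu\in\mathcal P(\R^d)$ and $\omega\in\Sph$, let $\mu^\omega\in\mathcal P(\R)$ be the push-forward of $\mu$ by $x\mapsto x\cdot\omega$. Thus $\widehat{\mu^\omega}(r)=\widehat\mu(r\omega)$. For a finite signed measure $\nu$ on $\R$ we define
$$
Q(\nu):=\int_0^\infty|\widehat\nu(r)|^2\,r^{s-1}\,dr\in[0,+\infty].
$$
Pushing $\nu$ forward by $t\mapsto\ell t$, with $\ell>0$, multiplies $Q(\nu)$ by $\ell^{-s}$.

The next lemma is a standard form of Plancherel's identity (compare \cite{Mora}). We include a proof because we apply it to arbitrary probability measures.

\begin{lemma}\label{lem:fourier}
For every $\mu\in\mathcal P(\R^d)$ we have, as an identity in $[0,+\infty]$,
\begin{equation}\label{slicing}
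\int_{\R^d}(W\ast\mu)\,d\mu=\frac1{(2\pi)^d}\int_{\Sph}\widehat W(\omega)\,Q(\mu^\omega)\,d\omega.
\end{equation}
\end{lemma}

\begin{proof}
The function $W_\lambda:=W\ast g_\lambda$ has the integrable Fourier transform $\widehat W\widehat{g_\lambda}$. By Fourier inversion and Fubini's theorem,
$$
\iint W_\lambda(x-y)\,d\mu(x)\,d\mu(y)=\frac1{(2\pi)^d}\int_{\R^d}\widehat W(\xi)\,|\widehat\mu(\xi)|^2e^{-|\xi|^2/(4\lambda)}\,d\xi.
$$
As $\lambda\to\infty$, the right-hand side tends to that of \eqref{slicing}, by monotone convergence and polar coordinates.

On the left, $W_\lambda\to W$ at every point, including the origin, where $W_\lambda(0)=\lambda^{s/2}W_1(0)$. Moreover, $W$ is comparable to $|x|^{-s}$, and $g_\lambda(z)\le C|z|^{-d}$ uniformly in $\lambda$. Splitting $\int W(y)g_\lambda(x-y)\,dy$ at $|y|=|x|/2$, we get
$$
W_\lambda(x)\le C|x|^{-s}+C|x|^{-d}\int_{|y|<|x|/2}|y|^{-s}\,dy\le C'W(x).
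$$
We conclude by dominated convergence if the left-hand side of \eqref{slicing} is finite, and by Fatou's lemma if it is infinite.
\end{proof}

\subsection{The projections of the Barenblatt measure}

Integrating \eqref{beta} over the slice $\{x\cdot\omega=t\}$, a $(d-1)$-dimensional ball of radius $\sqrt{1-t^2}$, raises the exponent by $\frac{d-1}2$. Hence every projection $\beta^\omega$ is equal to the probability measure
$$
\rho(t):=c_s\,(1-t^2)^{\frac{s+1}2}\chi_{(-1,1)}(t).
$$
We write $p:=s/2$. By Euler's Beta integral, the moment of order $2k$ of $\rho$ is $\frac{(2k)!}{4^kk!}\frac{\Gamma(p+2)}{\Gamma(k+p+2)}$. In particular,
\begin{equation}\label{series}
\int_\R t^2\,d\rho(t)=\frac1{s+4},\qquad
\widehat\rho(r)=\Gamma(p+2)\sum_{k=0}^\infty\frac{(-r^2/4)^k}{k!\,\Gamma(k+p+2)}.
\end{equation}
Since the moments are at most $1$, the partial sums in this expansion of $\widehat\rho(r)$ are bounded in absolute value by $\cosh r$.

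\subsection{A one-dimensional inequality}

The following lemma says that the potential of $\rho$ associated with the energy $Q$, suitably normalised, equals $1-st^2$ on $(-1,1)$ and lies above this parabola on the whole line.

\begin{lemma}\label{lem:potential}
Let $A:=2^{s-1}\Gamma(p)\Gamma(p+2)$. There is a non-negative measure $\sigma$ of polynomial growth, supported in $\{|t|\geq1\}$, such that for every Schwartz function $f$ on $\R$
\begin{equation}\label{potential}
\frac1A\int_0^\infty\Big(\int_\R f(t)\cos(rt)\,dt\Big)\widehat\rho(r)\,r^{s-1}\,dr-\int_\R(1-st^2)f(t)\,dt=\int_\R f\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Denote the left-hand side by $T(f)$. Since $|\widehat\rho|\le1$, this defines an even tempered distribution $T$.

\smallskip\noindent
\emph{Step 1: The value of $T$ on Gaussians.}
We integrate the series in \eqref{series} term by term, using $\int_0^\infty(r^2/4)^ke^{-r^2/(4\lambda)}r^{s-1}\,dr=2^{s-1}\Gamma(k+p)\lambda^{k+p}$. This gives
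\begin{align*}
\frac1A\int_0^\infty e^{-r^2/(4\lambda)}\,\widehat\rho(r)\,r^{s-1}\,dr
&=\frac1{\Gamma(p)}\sum_{k=0}^\infty\frac{(-1)^k\lambda^{k+p}}{k!\,(k+p)(k+p+1)}\\
&=\frac1{\Gamma(p)}\int_0^\lambda\Big(1-\frac x\lambda\Big)x^{p-1}e^{-x}\,dx,
\end{align*}
where the last equality follows by expanding $e^{-x}$. The parabola produces the same integral over the whole half-line:
$$
\int_\R(1-st^2)g_\lambda(t)\,dt=1-\frac p\lambda=\frac1{\Gamma(p)}\int_0^\infty\Big(1-\frac x\lambda\Big)x^{p-1}e^{-x}\,dx.
$$
Subtracting, we find
\begin{equation}\label{Tg}
T(g_\lambda)=\frac1{\Gamma(p)}\int_\lambda^\infty\Big(\frac x\lambda-1\Big)x^{p-1}e^{-x}\,dx\le\frac p\lambda.
\end{equation}
With $x=\lambda+w$, the equality becomes
\begin{equation}\label{Tgauss}
T(e^{-\lambda t^2})=\frac{\sqrt\pi}{\Gamma(p)}\,e^{-\lambda}\int_0^\infty\lambda^{-3/2}(\lambda+w)^{p-1}\,we^{-w}\,dw.
\end{equation}

\smallskip\noindent
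\emph{Step 2: Positivity.}
The binomial series $(1-z)^{-3/2}=\sum_kb_kz^k$ has positive coefficients, and
$$
\lambda^{-3/2}(\lambda+w)^{p-1}=(\lambda+w)^{-\frac{5-s}2}\Big(1-\frac w{\lambda+w}\Big)^{-3/2}
=\sum_{k=0}^\infty b_kw^k(\lambda+w)^{-q_k},
$$
where $q_k:=k+\frac{5-s}2$. Because $s\le5$, all the $q_k$ are non-negative. For $q\geq0$ we have
$$
(\lambda+w)^{-q}=\int_{[0,\infty)}e^{-(\lambda+w)y}\,d\tau_q(y),
$$
with $\tau_0:=\delta_0$ and $d\tau_q:=y^{q-1}dy/\Gamma(q)$ for $q>0$. We insert these formulas in \eqref{Tgauss} and integrate in $w$. By Tonelli's theorem,
$$
T(e^{-\lambda t^2})=\int_{[0,\infty)}e^{-\lambda(1+y)}\,d\tau(y),\qquad
d\tau(y):=\frac{\sqrt\pi}{\Gamma(p)}\sum_{k=0}^\infty\frac{b_k\,(k+1)!}{(1+y)^{k+2}}\,d\tau_{q_k}(y)\geq0.
$$
Let $\sigma$ be the even measure on $\{|t|\geq1\}$ whose push-forward by $t\mapsto t^2-1$ is $\tau$. Then $T(e^{-\lambda t^2})=\int e^{-\lambda t^2}d\sigma$ for all $\lambda>0$. Taking $\lambda=L^{-2}$ in \eqref{Tg} gives $\sigma([-L,L])\le CL^3$.

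\smallskip\noindent
\emph{Step 3: Conclusion.}
The even tempered distribution $T-\sigma$ vanishes on $e^{-\lambda t^2}$ for every $\lambda>0$. Hence it vanishes on $t^ne^{-t^2/2}$ for all $n\geq0$: for even $n$ by differentiation in $\lambda$, and for odd $n$ by parity. The Hermite functions span a dense subspace of the Schwartz space \cite[Appendix to Section~V.3]{RS}, so $T=\sigma$.
\end{proof}

\begin{prop}\label{prop:line}
We have $0<Q(\rho)<\infty$. If $\nu\in\mathcal P(\R)$ and $\int t^2\,d\nu=\frac1{s+4}$, then $Q(\nu)\geq Q(\rho)$, with equality only if $\nu=\rho$.
\end{prop}

\begin{proof}
We take $f=g_\lambda(\cdot-u)$ in \eqref{potential} and integrate with respect to $d\nu(u)$. This yields
\begin{equation}\label{tested}
\frac1A\int_0^\infty e^{-r^2/(4\lambda)}\operatorname{Re}\widehat\nu(r)\,\widehat\rho(r)\,r^{s-1}\,dr
=\frac4{s+4}-\frac p\lambda+\int_\R(g_\lambda\ast\nu)\,d\sigma.
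\end{equation}

First let $\nu=\rho$. The density $\rho$ is continuous and vanishes for $|t|\geq1$, so $g_\lambda\ast\rho\to0$ on the support of $\sigma$ as $\lambda\to\infty$. Also, $\rho(t)\le Ce^{-|t|}$ implies $(g_\lambda\ast\rho)(t)\le C'e^{-|t|}$ for $\lambda\geq1$. Hence the last integral in \eqref{tested} tends to zero, and monotone convergence on the left gives $Q(\rho)=4A/(s+4)$.

For general $\nu$ we may assume $Q(\nu)<\infty$. Then $\widehat\nu\,\widehat\rho\,r^{s-1}$ is integrable, by the Cauchy--Schwarz inequality. Dropping the last term in \eqref{tested}, which is non-negative, and letting $\lambda\to\infty$, we get $\int_0^\infty\operatorname{Re}\widehat\nu\;\widehat\rho\;r^{s-1}\,dr\geq Q(\rho)$. Therefore
$$
Q(\nu-\rho)=Q(\nu)-2\int_0^\infty\operatorname{Re}\widehat\nu\;\widehat\rho\;r^{s-1}\,dr+Q(\rho)\le Q(\nu)-Q(\rho).
$$
The left-hand side is strictly positive unless $\nu=\rho$.
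\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\M$ be the closed cone of symmetric positive semi-definite $d\times d$ matrices. For $M\in\M$, recall that $\mu_M$ is the push-forward of $\beta$ by $M^{1/2}$. Its projection $\mu_M^\omega$ is the push-forward of $\rho$ by $t\mapsto(M\omega\cdot\omega)^{1/2}\,t$. By \eqref{series},
\begin{equation}\label{moments}
(s+4)\int_{\R^d}x\otimes x\,d\mu_M(x)=M.
\end{equation}
Lemma~\ref{lem:fourier} and the scaling of $Q$ then give
\begin{equation}\label{J}
J(M):=I(\mu_M)=\kappa\int_{\Sph}\frac{\widehat W(\omega)}{(M\omega\cdot\omega)^{s/2}}\,d\omega+\frac{\tr M}{s+4}\in(0,+\infty],
\qquad\kappa:=\frac{Q(\rho)}{(2\pi)^d}.
\end{equation}

\subsection{Comparison at fixed second moments}\label{sec:compare}

We prove \eqref{comparison}. Let $I(\mu)<\infty$, and set $M:=(s+4)\int x\otimes x\,d\mu$. Since $\mu\neq\delta_0$, we have $M\neq0$, so $M\omega\cdot\omega>0$ for almost every $\omega$. For such $\omega$, the measures $\mu^\omega$ and $\mu_M^\omega$ have the same second moment, by \eqref{moments}. After rescaling, Proposition~\ref{prop:line} gives
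$$
Q(\mu^\omega)\geq Q(\mu_M^\omega),\qquad\text{with equality only if }\mu^\omega=\mu_M^\omega.
$$
We multiply by $\widehat W(\omega)>0$ and integrate over the sphere. The confinement terms of $\mu$ and $\mu_M$ agree, so Lemma~\ref{lem:fourier} yields $I(\mu)\geq J(M)$. If equality holds, then $\mu^\omega=\mu_M^\omega$ for almost every $\omega$. Thus $\widehat\mu=\widehat{\mu_M}$ almost everywhere, and $\mu=\mu_M$.

\subsection{Existence and uniqueness of the minimiser}\label{sec:unique}

The function $J$ is finite at the identity, is lower semicontinuous on $\M$ by Fatou's lemma, and satisfies $J(M)\geq\tr M/(s+4)$. Hence it attains its minimum at some $M_0\in\M\setminus\{0\}$.

The function $u\mapsto u^{-s/2}$ is strictly convex, and two distinct quadratic forms differ almost everywhere on $\Sph$. So $J$ is strictly convex on the set where it is finite, and $M_0$ is unique. By Section~\ref{sec:compare}, $\mu_0:=\mu_{M_0}$ is the unique minimiser of $I$.

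\subsection{Non-degeneracy of the ellipsoid}\label{sec:full}

Assume now that $s\geq d-3$. For $\ep>0$, the inequality $J(M_0)\le J(M_0+\ep\,\mathrm{Id})$ reads
$$
\kappa\int_{\Sph}\widehat W(\omega)\,\frac{(M_0\omega\cdot\omega)^{-s/2}-(M_0\omega\cdot\omega+\ep)^{-s/2}}{\ep}\,d\omega\le\frac d{s+4}.
$$
We let $\ep\to0^+$. By Fatou's lemma, and since $\min_{\Sph}\widehat W>0$,
$$
\int_{\Sph}(M_0\omega\cdot\omega)^{-\frac s2-1}\,d\omega<\infty.
$$
Suppose that $M_0e=0$ for a unit vector $e$, and let $\theta$ be the angle between $\omega$ and $e$. Then $M_0\omega\cdot\omega\le\|M_0\|\sin^2\theta$, and we obtain
$$
\int_0^\pi(\sin\theta)^{-s-2}(\sin\theta)^{d-2}\,d\theta<\infty.
$$
This is false for $s\geq d-3$. Hence $M_0$ is positive definite, and $M_0^{1/2}=RD(a)R^T$ with $R\in SO(d)$ and all $a_j>0$. As $\beta$ is invariant under rotations, $\mu_0$ is the push-forward of $\beta$ by $RD(a)$. This is \eqref{mu0}, and Theorem~\ref{main} is proved.\qed

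\section{The loss of dimension}\label{sec:loss}

This section is not needed for Theorem~\ref{main}. We keep the assumption $s\in(d-4,d)\cap(0,5]$, and consider two situations in which $M_0$ may be singular.

\subsection{A non-negative Fourier transform}

Suppose that the hypothesis $\widehat W>0$ is weakened to $\widehat W\geq0$. Then $J$ still has a unique minimiser $M_0\in\M$, and $\mu_{M_0}$ is still the unique minimiser of $I$.

Indeed, $\widehat W$ is positive on a non-empty open set $U\subset\Sph$, which suffices for the strict convexity of $J$. Only the case of equality in Section~\ref{sec:compare} needs a change, since it now gives $\mu^\omega=\mu_M^\omega$ just for almost every $\omega\in U$. Choosing $d$ linearly independent such directions, we see that $\mu$ has compact support. We can then argue as in \cite{CS2,MMRSV}: the function $\widehat\mu-\widehat{\mu_M}$ is real analytic and vanishes on an open cone, so $\mu=\mu_M$. For $s\geq d-3$, the minimiser in this degenerate case was described in \cite{FMMRSV} by approximation.

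\subsection{The range $d-4<s<d-3$}

For these exponents the conclusion of Theorem~\ref{main} can fail. Write $x=(x',x_d)\in\R^{d-1}\times\R$, and for $\delta>0$ take
$$
W(x)=(|x'|^2+\delta^2x_d^2)^{-s/2},\qquad
\widehat W(\xi)=C_\delta\,(\delta^2|\xi'|^2+\xi_d^2)^{\frac{s-d}2},\quad C_\delta>0.
$$
Both functions are smooth and strictly positive on $\Sph$. We claim that for small $\delta$ the minimiser of $I$ is supported in the hyperplane $\{x_d=0\}$.

Since $s<d-3$, the measure $dm:=\widehat W(\omega)|\omega'|^{-s-2}\,d\omega$ is finite. Put $m_i:=\int\omega_i^2\,dm$. By symmetry $m_1=\dots=m_{d-1}$, and the mixed second moments of $m$ vanish. Let $P:=\operatorname{diag}(1,\dots,1,0)$, and choose $\ell>0$ so that $\frac{s\kappa}2\,\ell^{-\frac s2-1}m_1=\frac1{s+4}$. In \eqref{J} we bound $u^{-s/2}$ from below by its tangent line at $u=\ell|\omega'|^2$. For every $M\in\M$ this gives
$$
J(M)-J(\ell P)\geq\frac1{s+4}\sum_{i=1}^d\Big(1-\frac{m_i}{m_1}\Big)(M-\ell P)_{ii}
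=\frac{M_{dd}}{s+4}\Big(1-\frac{m_d}{m_1}\Big).
$$
As $\delta\to0^+$, the density of $m/C_\delta$ increases to $|\omega_d|^{s-d}|\omega'|^{-s-2}$. This function is integrable outside any neighbourhood of the equator $\{\omega_d=0\}$, but not on the whole sphere. Hence $m/m(\Sph)$ concentrates on the equator, and $m_d/m_1\to0$. For small $\delta$ we conclude that $M_0=\ell P$, and the claim follows from Section~\ref{sec:unique}.

\end{document}
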